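\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint,indentfirst}
\usepackage[margin=1.15in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\nn}{\mathbb N}
\newcommand{\zz}{\mathbb Z}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\lesssim}

\begin{document}

\title{\bf\Large A Short Proof of the Parabolic Muckenhoupt Theorem\\
on Spaces of Homogeneous Type
\footnotetext{\hspace{-0.35cm}2020 {\it Mathematics Subject Classification}.
Primary 42B25; Secondary 42B35, 30L99.\endgraf
{\it Key words and phrases.} parabolic Muckenhoupt weight, time lag,
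parabolic maximal operator, space of homogeneous type, Vitali covering lemma.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Kinnunen, Myyryl\"ainen, Yang, and Zhu proved that, on a space of homogeneous
type with the monotone geodesic property, the parabolic Muckenhoupt condition
is equivalent to both the weak-type and the strong-type weighted inequality
for the forward-in-time maximal operator, for arbitrary positive time lags.
This article gives a short proof of their theorem. The strong-type inequality
is obtained directly from the Vitali covering lemma and an absorption
argument, with Buckley's exponent $1/(q-1)$ on the constant of the weight.
No one-sided covering lemma, reverse H\"older inequality, or self-improvement
is used. Separate short proofs of the parabolic reverse H\"older inequality
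and of the weak-type characterization without time lag are also included.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

For $q\in(1,\infty)$, Muckenhoupt's theorem \cite{m72} says that the
Hardy--Littlewood maximal operator is bounded on $L^q(\rr^n,\omega)$ exactly
when $\omega\in A_q$. The classical proof establishes a weak-type inequality,
improves $A_q$ to $A_{q-\varepsilon}$, and interpolates. Christ and Fefferman
\cite{cf83} showed that the improvement can be avoided by using the maximal
operator with respect to the dual weight $\sigma:=\omega^{1-q'}$. Lerner
\cite{l08} reduced this approach to a pointwise inequality, which also gives
Buckley's bound \cite{b93}; see \cite{klvy} for metric measure spaces.

Sawyer \cite{s86} found the corresponding theorem for the one-sided maximal
operator on $\rr$; see \cite{mr93,mrr} for other one-dimensional approaches.
Motivated by the Harnack inequality for doubly nonlinear parabolic equations,
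Kinnunen and Saari \cite{ks16} introduced on $\rr^{n+1}$ the condition
\begin{align}\label{intro}
\sup_R\left[\fint_{R^-(\gamma)}\omega\right]
\left[\fint_{R^+(\gamma)}\sigma\right]^{q-1}<\infty,
\end{align}
where $R^-(\gamma)$ and $R^+(\gamma)$ are an earlier and a later part of a
space-time box, separated by a time lag $\gamma\in(0,1)$. They proved that
\eqref{intro} characterizes the weak-type and the strong-type inequalities
for the forward-in-time maximal operator. Kinnunen, Myyryl\"ainen, Yang, and
Zhu \cite[Theorem 6.8]{kmyz} extended this result to $X\times\rr$, where $X$
is a space of homogeneous type with the monotone geodesic property.

The proofs in \cite{ks16,kmyz} take the classical route. After a chaining
argument which changes the time lag, they obtain the weak-type inequality
from a version of the covering argument of Forzani, Mart\'in-Reyes, and
Ombrosi \cite{fmo}. A parabolic Calder\'on--Zygmund decomposition and an
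iteration then give a reverse H\"older inequality, and self-improvement and
interpolation follow. In the Euclidean setting, Kinnunen and Myyryl\"ainen
\cite{km} treated an uncentered operator and reproved the reverse H\"older
inequality, and Cruz-Uribe and Myyryl\"ainen \cite{cm} obtained two-weight
results. Both articles again use the covering argument of \cite{fmo}. For
further developments, see \cite{kyyz,kyy}. We know of no earlier proof that
\eqref{intro} implies the strong-type inequality which avoids the
self-improvement of the weight.

The purpose of this article is to give such a proof of
\cite[Theorem 6.8]{kmyz}, in its full generality (see Theorem~\ref{main}
below). The time lag leaves room to dilate small cylinders without mixing the
past and the future, so the ordinary Vitali lemma applies although the weight
need not be doubling. If $F$ is a truncated parabolic maximal function of $f$
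and $G$ is a two-sided maximal function of $f/\sigma$ with respect to
$\sigma$, we obtain in this way
\begin{align}\label{idea}
\xi^{q-1}\omega(\{F>\xi\})\ls\int_{\{F>\theta\xi\}}G^{q-1},
\qquad \xi\in(0,\infty),
\end{align}
with a fixed $\theta>0$. Integration in $\xi$ and the H\"older inequality
finish the proof. The use of $G$ comes from \cite{cf83,l08}, its form for
nondoubling measures from Nazarov, Treil, and Volberg \cite{ntv}, and the last
step from the usual proof of Doob's maximal inequality. The new ingredient is
\eqref{idea}. Our chaining rests on the same scaling observation as in
\cite{ks16,kmyz,km}, but a submultiplicative formulation removes the need to
arrange overlaps or a common central cylinder.

The article is arranged in the following way.

In Section~\ref{s2}, we give the definitions and the standard tools. No
result on parabolic or one-sided weights is assumed.

In Section~\ref{s3}, a single chaining lemma yields both the independence of
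the time lag and the necessity of \eqref{intro} (see Theorem~\ref{lag} below).

In Section~\ref{s4}, we prove \eqref{idea} and complete the proof of the main
theorem.

Section~\ref{s5} is not needed for the main theorem. There we recover two
results of \cite{kmyz} which our proof bypasses: the reverse H\"older
inequality and the weak-type characterization for $\gamma=0$ (see
Theorems~\ref{rhi} and~\ref{zero} below).

\section{Parabolic Weights and Maximal Operators\\
on Spaces of Homogeneous Type}\label{s2}

Fix $p,q\in(1,\infty)$ and let $q':=q/(q-1)$. We write $A\ls B$ if $A\le CB$
with $C$ independent of the functions $f$, the levels $\xi$, and the positions
and sizes of the cylinders involved, and $A\approx B$ if $A\ls B\ls A$.

The setting is that of \cite{kmyz}. Thus $\rho$ is a symmetric quasi-metric
on $X$ with $\rho(x,y)\le K_0[\rho(x,u)+\rho(u,y)]$, where $K_0\ge1$, the
space $X$ is unbounded, and the balls $B(x,r):=\{y:\rho(x,y)<r\}$ are open.
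The measure $\mu$ is Borel regular and
$0<\mu(B(x,2r))\le C_\mu\mu(B(x,r))<\infty$. We assume the \emph{monotone
geodesic property}: there is a constant $\widetilde K$ such that, whenever
$0<s\le\rho(x,y)$, there are points $x=x_0,\dots,x_m=y$ with
$$
\rho(x_i,x_{i+1})\le\widetilde Ks\quad\text{and}\quad
\rho(x_{i+1},y)\le\rho(x_i,y)-s.
$$
The second inequality forces $m\le\rho(x,y)/s$. Taking $s:=\rho(x,y)/N$ and
repeating points if necessary, we obtain, for any $x,y\in X$ and $N\in\nn$,
a chain
\begin{align}\label{geo}
x=x_0,x_1,\dots,x_N=y\quad\text{with}\quad
\rho(x_i,x_{i+1})\le\widetilde K\rho(x,y)/N.
\end{align}

Dyadic cubes enter only because one of the maximal operators is defined with
them. Let $0<\delta\le(96K_0^6)^{-1}$. By Hyt\"onen and Kairema
\cite[Theorems 2.2 and 4.1]{hk}, there are finitely many \emph{dyadic systems}
and positive constants $c_1,C_1,C_2$ with the following properties. In each
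system, the cubes of generation $k\in\zz$ form a countable measurable
partition of $X$ which refines that of generation $k-1$, and each of them
satisfies $B(x_Q,c_1\delta^k)\subset Q\subset B(x_Q,C_1\delta^k)$ for some
$x_Q$. Each ball of radius $r$ lies in a cube, from one of the systems, of
diameter at most $C_2r$. With $c_2:=c_1/(2K_0C_2)$, it follows that
\begin{align}\label{adj}
\text{each ball of radius $c_2\delta^k$ lies in a cube of generation $k$.}
\end{align}
Indeed, any ball $B(x,r)$ has diameter at least $r/(2K_0)$: join $x$ to a
point outside it by steps of length at most $r/(2K_0)$, and consider the last
point before the first exit. Hence a cube of diameter at most
$C_2c_2\delta^k$ has generation at least $k$, and we may pass to its ancestor
of generation $k$.

Equip $Y:=X\times\rr$ with the product $\lambda$ of $\mu$ and the Lebesgue
measure and with
$$d((x,t),(y,s)):=\max\{\rho(x,y),\,|t-s|^{1/p}\}.$$
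This is a space of homogeneous type with the same constant $K_0$. Integrals
and averages $\fint$ without a differential are taken with respect to
$\lambda$. A \emph{weight} is a real-valued, locally integrable, almost
everywhere positive function $\omega$ on $Y$. We write
$\omega(E):=\int_E\omega$ and $\sigma:=\omega^{1-q'}$.

\begin{definition}
A \emph{parabolic cylinder} with center $z=(x,t)$ and radius $l$ is the
$d$-ball $R=R(z,l):=B(x,l)\times(t-l^p,t+l^p)$, and $bR:=R(z,bl)$ for $b>0$.
A \emph{parabolic rectangle} is a set $P=Q\times(t-l^p,t+l^p)$, where $Q$ is
a cube of generation $k$ and $l=\delta^k$. It is \emph{admissible at} each
point of $Q\times\{t\}$. For a set $S=E\times(t-l^p,t+l^p)$ of either kind
and $\gamma\in[0,1)$, let
$$
S^-(\gamma):=E\times(t-l^p,t-\gamma l^p),\qquad
S^+(\gamma):=E\times(t+\gamma l^p,t+l^p),
$$
and $S^\pm:=S^\pm(0)$. For $S=R(z,l)$, we also denote $S^\pm(\gamma)$ by
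$R^\pm(z,l,\gamma)$.
\end{definition}

\begin{definition}
Let $\gamma\in[0,1)$. For a weight $\omega$ and sets $U,V\subset Y$ of finite
positive measure, let
$$
\langle U,V\rangle:=\left[\fint_U\omega\right]\left[\fint_V\sigma\right]^{q-1}
\in(0,\infty].
$$
The \emph{parabolic Muckenhoupt class} $A_q^+(\gamma)$ consists of the weights
for which $[\omega]_{A_q^+(\gamma)}:=\sup_R\langle R^-(\gamma),R^+(\gamma)\rangle$
is finite, where $R$ runs over all cylinders. The \emph{parabolic maximal
functions} of a measurable function $f$ are
$$
M^{\gamma+}f(z):=\sup_{r>0}\fint_{R^+(z,r,\gamma)}|f|
\quad\text{and}\quad
\CM^{\gamma+}f(z):=\sup_{P\text{ admissible at }z}\fint_{P^+(\gamma)}|f|.
$$
\end{definition}

These functions are measurable: there are countably many cubes and, by the
Fatou lemma, rational $r$ suffice and $\int_{R^+(z,r,\gamma)}|f|$ is lower
semicontinuous in $z$. If $\omega\in A_q^+(\gamma)$, then $\omega$ and
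$\sigma$ are integrable on bounded sets, since any such set lies in some
$R^-(\gamma)$ and in some $R^+(\gamma)$.

We often use two consequences of doubling. First, cylinders and rectangles of
size $\approx r$ at distance $\ls r$ from one another have comparable
measures. Second, a subset $E$ of a cylinder of radius $r$ is covered by at
most $C_\varepsilon$ cylinders of radius $\varepsilon r$ centered in $E$
(take a maximal $\varepsilon r$-separated subset of $E$). For instance, let
$b:=\max\{1,2K_0C_1\}$. If $P$ has size $l$ and is admissible at $z$, then
\begin{align}\label{compare}
P^\pm(\gamma)\subset R^\pm(z,bl,\gamma/b^p),\quad\text{and hence}\quad
\CM^{\gamma+}f\ls M^{(\gamma/b^p)+}f.
\end{align}

Let $\Lambda:=5K_0^2$. The \emph{Vitali lemma} (see \cite[Lemma 2.1]{a88})
states that any family of cylinders with bounded union contains countably
many disjoint cylinders $D_i$ such that the $\Lambda D_i$ cover this union.
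It has the following well-known consequence (cf.\ \cite{ntv}).

\begin{lemma}\label{univ}
Let $v$ be a weight which is integrable on bounded sets, and let
$$
\CN_vg(z):=\sup_{R\ni z}\frac1{v(\Lambda R)}\int_R|g|v,
$$
where $R$ runs over cylinders. Then $v(\{\CN_vg>\xi\})\le\xi^{-1}\int|g|v$
for any $\xi>0$, and $\CN_v$ has norm at most $2(s')^{1/s}$ on $L^s(v)$ for
any $s\in(1,\infty)$.
\end{lemma}

\begin{proof}
Apply the Vitali lemma to those cylinders with
$\xi v(\Lambda R)<\int_R|g|v$ which lie in a fixed bounded set. Their union
has $v$-measure at most $\sum_iv(\Lambda D_i)\le\xi^{-1}\int|g|v$. Letting the
bounded set increase to $Y$ gives the first claim. The second follows by
Marcinkiewicz interpolation with the trivial $L^\infty$ bound.
\end{proof}

We write $\CN$ for $\CN_v$ with $v\equiv1$. By doubling,
$\fint_R|g|\ls\CN g$ on any cylinder $R$.

\section{Independence of the Time Lag}\label{s3}

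In this section, we prove the following theorem.

\begin{theorem}\label{lag}
Let $\gamma\in[0,1)$ and let $\omega$ be a weight. Assume that
$\omega\in A_q^+(\gamma)$, or that one of $M^{\gamma+}$ and $\CM^{\gamma+}$ is
bounded from $L^q(\omega)$ to $L^{q,\infty}(\omega)$. Then
$\omega\in A_q^+(\eta)$ for any $\eta\in(0,1)$.
\end{theorem}

The proof uses two lemmas on pairs of small cylinders. For $a,c,l>0$, an
\emph{$(a,c)$-link of size $l$} is a pair $(U,V)$ with
$$
U=R((x,t),cl),\quad V=R((y,s),cl),\quad
\rho(x,y)\le cl,\quad |s-t-al^p|\le(cl)^p.
$$

\begin{lemma}\label{chain}
Let $a,c>0$ and $C_0\ge1$. If $\langle U,V\rangle\le C_0$ for all
$(a,c)$-links of sizes $\delta^k$, $k\in\zz$, then $\omega\in A_q^+(\eta)$
for any $\eta\in(0,1)$.
\end{lemma}

\begin{proof}
The H\"older inequality gives $\langle V,V\rangle\ge1$. Hence, for any three
cylinders,
\begin{align}\label{submult}
\langle U,W\rangle\le\langle U,W\rangle\langle V,V\rangle
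=\langle U,V\rangle\langle V,W\rangle.
\end{align}
Let $R$ be a cylinder of radius $r$, let $\varepsilon>0$ be small, and choose
$l=\delta^k\in(\delta\varepsilon r,\varepsilon r]$. Given $(x,t)\in R^-(\eta)$
and $(y,s)\in R^+(\eta)$, let $N:=\lceil(s-t)/(al^p)\rceil$, so that
$$
\frac{2\eta}{a}\left(\frac rl\right)^p\le N\le1+\frac2{a(\delta\varepsilon)^p}.
$$
Take $x_0,\dots,x_N$ from \eqref{geo} and let $t_i:=t+i(s-t)/N$. Then
$$
\rho(x_i,x_{i+1})\le\frac{2K_0\widetilde Kr}{N}
\le\frac{aK_0\widetilde K}{\eta}\varepsilon^{p-1}l
\quad\text{and}\quad
|t_{i+1}-t_i-al^p|\le\frac{al^p}N\le\frac{a^2}{2\eta}\varepsilon^pl^p.
$$
Since $p>1$, we can fix $\varepsilon$, independently of $R$ and of the two
points, so that consecutive cylinders $U_i:=R((x_i,t_i),cl)$ form
$(a,c)$-links of size $l$. By \eqref{submult},
$\langle U_0,U_N\rangle\le C_0^N\ls1$, and hence
$$
\omega\big(R((x,t),cl)\big)\,\sigma\big(R((y,s),cl)\big)^{q-1}\ls\lambda(R)^q.
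$$
Cover each of $R^\pm(\eta)$ by boundedly many cylinders of radius $cl$
centered in it. We obtain
$\omega(R^-(\eta))\sigma(R^+(\eta))^{q-1}\ls\lambda(R)^q$, as required.
\end{proof}

\begin{lemma}\label{link}
Let $\gamma\in[0,1)$ and $a:=(1+\gamma)/2$. Fix $c>0$ with $3K_0^2c\le1$,
$3c^p\le(1-\gamma)/2$, and $2K_0c\le c_2$.
\begin{enumerate}
\item[\textup{(i)}] For any $(2a,c)$-link $(U,V)$ of size $l$, there is a
cylinder $R$ of radius $l$ with $U\subset R^-(\gamma)$ and
$V\subset R^+(\gamma)$.
\item[\textup{(ii)}] For any $(a,c)$-link $(U,V)$ of size $l$ and any $z\in U$,
we have $V\subset R^+(z,l,\gamma)$. If $l=\delta^k$, then also
$V\subset P^+(\gamma)$ for a rectangle $P$ of size $l$ admissible at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(x,t)$ be the center of $U$. The spatial projections of $U$ and $V$ lie
in $B(x,2K_0cl)$, and the interval $(\gamma l^p,l^p)$ has midpoint $al^p$ and
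half-length at least $3(cl)^p$. Thus (i) holds with $R:=R((x,t+al^p),l)$. In
(ii), any $z=(x',t')\in U$ and $(y',s')\in V$ satisfy
$\rho(x',y')<3K_0^2cl\le l$ and $|s'-t'-al^p|<3(cl)^p$. This gives the first
claim. For the second, use \eqref{adj} to choose a cube of generation $k$
containing $B(x,2K_0cl)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lag}]
Take $a$ and $c$ from Lemma~\ref{link}. If $\omega\in A_q^+(\gamma)$, then
$\langle U,V\rangle\ls1$ for all $(2a,c)$-links by Lemma~\ref{link}(i), and
Lemma~\ref{chain} applies.

Now let $T\in\{M^{\gamma+},\CM^{\gamma+}\}$ be of weak type and let $(U,V)$ be
an $(a,c)$-link of size $\delta^k$. For $j\in\nn$, let
$f:=\min\{\sigma,j\}\one_V$, so that $f^q\omega\le f$. By
Lemma~\ref{link}(ii), $Tf\gtrsim\fint_Vf$ on $U$. Therefore
\begin{align}\label{test}
\omega(U)\left[\fint_Vf\right]^q\ls\int f^q\omega\le\int_Vf.
\end{align}
Dividing by $\int_Vf\in(0,\infty)$ and letting $j\to\infty$, we find that
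$\langle U,V\rangle\ls1$. Again Lemma~\ref{chain} applies, and
Theorem~\ref{lag} is proved.
\end{proof}

\section{Parabolic Weighted Norm Inequalities}\label{s4}

We come to the main theorem. Its statement for $\CM^{\gamma+}$ is
\cite[Theorem 6.8]{kmyz}. For $M^{\gamma+}$, it is stated in
\cite[Remark 6.9]{kmyz} with sufficiently small $\gamma_2$ and $\gamma_3$.

\begin{theorem}\label{main}
Let $(X,\rho,\mu)$ be as in Section~\ref{s2}, $p,q\in(1,\infty)$, and
$\gamma_1,\gamma_2,\gamma_3\in(0,1)$. For a weight $\omega$ on $X\times\rr$,
the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $\omega\in A_q^+(\gamma_1)$.
\item[\textup{(ii)}] $\CM^{\gamma_2+}$ is bounded from $L^q(\omega)$ to
$L^{q,\infty}(\omega)$.
\item[\textup{(iii)}] $\CM^{\gamma_3+}$ is bounded on $L^q(\omega)$.
\end{enumerate}
The same is true with $M^{\gamma_2+}$ and $M^{\gamma_3+}$ in \textup{(ii)}
and \textup{(iii)}.
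\end{theorem}

In view of Theorem~\ref{lag}, only the following estimate is missing.

\begin{proposition}\label{strong}
Let $\gamma\in(0,1)$, $\eta:=\gamma/[6(2K_0)^p]$, and $\omega\in A_q^+(\eta)$.
Then
$$
\|M^{\gamma+}f\|_{L^q(\omega)}
\le C[\omega]_{A_q^+(\eta)}^{1/(q-1)}\|f\|_{L^q(\omega)},
$$
where $C$ is independent of both $f$ and $\omega$.
\end{proposition}

\begin{proof}
Write $[\omega]:=[\omega]_{A_q^+(\eta)}$. By monotone convergence, we may
assume that $f$ is nonnegative and bounded with bounded support, and replace
$M^{\gamma+}f$ by
$$
F(z):=\sup_{0<r<L}\fint_{R^+(z,r,\gamma)}f
$$
with $L\in(0,\infty)$. The constants below depend on neither $L$ nor
$\omega$. The function $F$ is bounded with bounded support, so
$\|F\|_{L^q(\omega)}<\infty$. Let $G:=\CN_\sigma(f/\sigma)$. Since
$\sigma^{1-q}=\omega$, Lemma~\ref{univ} gives
\begin{align}\label{G}
\|G\|_{L^q(\sigma)}\ls\|f\|_{L^q(\omega)}.
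\end{align}

\emph{Step 1. Choice of cylinders.} Let $\xi>0$ and let $z=(x,t)$ satisfy
$F(z)>\xi$. Choose $r<L$ with $\fint_{R^+(z,r,\gamma)}f>\xi$, and define
$l\in(0,r)$ by
$$(\Lambda l)^p=\gamma r^p/3.$$
Take $a$ and $c$ from Lemma~\ref{link}. Cover $R^+(z,r,\gamma)$ by boundedly
many cylinders of radius $cl$ centered in it. One of them, $V=R((y,s),cl)$,
satisfies $\fint_Vf\gtrsim\xi$. Let
\begin{alignat*}{2}
U&:=R((y,s-al^p),cl),&\qquad W&:=R((y,s),l),\\
D&:=R(z,l),& R&:=R((x,t+\gamma r^p/2),2K_0r).
\end{alignat*}
All these cylinders have comparable measures, and $U\cup V\subset W$ because
$a+c^p<1$. Since $(U,V)$ is an $(a,c)$-link of size $l<L$,
Lemma~\ref{link}(ii) gives a constant $\theta>0$ such that
\begin{align}\label{FU}
F>\theta\xi\quad\text{on }U.
\end{align}
Next, $\Lambda D$ and $\Lambda W$ are contained in $R$. The first ends at the
time $t+\gamma r^p/3$ and the second begins after $t+2\gamma r^p/3$. As
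$\eta(2K_0r)^p=\gamma r^p/6$, this means that $\Lambda D\subset R^-(\eta)$
and $\Lambda W\subset R^+(\eta)$. Consequently,
\begin{align}\label{DW}
\omega(\Lambda D)\,\sigma(\Lambda W)^{q-1}\le[\omega]\lambda(R)^q.
\end{align}

\emph{Step 2. The level set estimate.} Let
$h:=G^{(q-1)/2}\one_{\{F>\theta\xi\}}$, which does not depend on $z$. By
\eqref{FU}, $U\cup V\subset W$, and \eqref{DW}, at every point of $U$,
$$
h^2=G^{q-1}\ge\left[\frac1{\sigma(\Lambda W)}\int_Vf\right]^{q-1}
\gtrsim\left[\frac{\xi\lambda(R)}{\sigma(\Lambda W)}\right]^{q-1}
\ge\frac{\xi^{q-1}\omega(\Lambda D)}{[\omega]\lambda(R)}.
$$
Since $D\cup U\subset R$, we have $\CN h\gtrsim\fint_Rh\gtrsim\inf_Uh$ on $D$.
Squaring and integrating over $D$, we obtain
$$
\xi^{q-1}\omega(\Lambda D)\ls[\omega]\int_D(\CN h)^2.
$$
Every point of the bounded set $\{F>\xi\}$ is the center of such a cylinder
$D$, of radius less than $L$. By the Vitali lemma and the boundedness of
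$\CN$ on $L^2(\lambda)$,
\begin{align}\label{level}
\xi^{q-1}\omega(\{F>\xi\})\le\sum_i\xi^{q-1}\omega(\Lambda D_i)
\ls[\omega]\int(\CN h)^2\ls[\omega]\int_{\{F>\theta\xi\}}G^{q-1}.
\end{align}

\emph{Step 3. Absorption.} Integrate \eqref{level} over $\xi\in(0,\infty)$.
Since $\omega^{1/q}\sigma^{1/q'}=1$, the H\"older inequality and \eqref{G}
give
$$
\|F\|_{L^q(\omega)}^q\ls[\omega]\int FG^{q-1}
\le[\omega]\|F\|_{L^q(\omega)}\|G\|_{L^q(\sigma)}^{q-1}
\ls[\omega]\|F\|_{L^q(\omega)}\|f\|_{L^q(\omega)}^{q-1}.
$$
As $\|F\|_{L^q(\omega)}$ is finite, Proposition~\ref{strong} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{lag}, each of (i), (ii), and (iii), for either kind of
maximal operator, implies that $\omega\in A_q^+(\eta)$ for all $\eta\in(0,1)$.
Conversely, this property contains (i), and it implies (ii) and (iii) for
both kinds of operators by Proposition~\ref{strong} and \eqref{compare}.
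\end{proof}

\section{Reverse H\"older Inequalities and Zero Time Lag}\label{s5}

The proof of the main theorem is complete. In this section, we show that the
same tools recover \cite[Theorems 5.9, 6.1, and 6.5]{kmyz}. We begin with the
reverse H\"older inequality. The point is that a parabolic weight satisfies a
\emph{two-sided} weak reverse H\"older inequality on $Y$. Step 2 below is the
standard argument of Gehring \cite{g73} for such inequalities (see \cite{aht}
for spaces of homogeneous type), included for completeness. It uses the
Lebesgue differentiation theorem on $Y$; see \cite[Theorem 3.14]{am}.

\begin{theorem}\label{rhi}
Let $\gamma\in[0,1)$ and $\omega\in A_q^+(\gamma)$. There are $\kappa,C>0$ such
that, for any parabolic cylinder or rectangle $S$,
$$
\left[\fint_{S^-}\omega^{1+\kappa}\right]^{\frac1{1+\kappa}}\le C\fint_{S^+}\omega
\quad\text{and}\quad
\left[\fint_{S^+}\sigma^{1+\kappa}\right]^{\frac1{1+\kappa}}\le C\fint_{S^-}\sigma.
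$$
\end{theorem}

\begin{proof}
Since $(x,t)\mapsto\sigma(x,-t)$ belongs to $A_{q'}^+(\gamma)$, it is enough to
prove the first inequality. By Theorem~\ref{lag}, $\omega\in A_q^+(\eta)$ for
all $\eta\in(0,1)$. As $\min\{\omega,j\}^{1-q'}\le\sigma+j^{1-q'}$, the
$A_q^+(\eta)$ constant of $\min\{\omega,j\}$ is at most
$2^{q-1}([\omega]_{A_q^+(\eta)}+1)$. Our estimates depend on the weight only
through these constants, so we may assume that $\omega$ is bounded.

\emph{Step 1.} A cylinder $R=R((x,t),r)$ lies in $\widetilde R^-(1/2)$, where
$\widetilde R:=R((x,t+3r^p),4^{1/p}r)\subset7R$. By the $A_q^+(1/2)$ condition
and the Jensen inequality,
\begin{align}\label{weakrh}
\fint_R\omega\ls\left[\fint_{\widetilde R^+(1/2)}\sigma\right]^{1-q}
\le\left[\fint_{\widetilde R^+(1/2)}\omega^{1/2}\right]^2
\ls\left[\fint_{7R}\omega^{1/2}\right]^2.
\end{align}

\emph{Step 2.} We claim that, for some $\kappa>0$ and any cylinder $R_0$,
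\begin{align}\label{gehring}
\left[\fint_{R_0}\omega^{1+\kappa}\right]^{\frac1{1+\kappa}}\ls\fint_O\omega,
\quad\text{where }O:=2K_0R_0.
\end{align}
Let $r_0$ be the radius of $R_0$ and $\Delta(z):=\inf_{z'\notin O}d(z,z')$.
Then $r_0\one_{R_0}\le\Delta\ls r_0\one_O$. Fix $n>0$ with
$\lambda(sR)\ls s^n\lambda(R)$ for all $s\ge1$ and all $R$, and let
$h:=(\Delta/r_0)^n\omega$ and $H:=[\CN(h^{1/2})]^2$. If $\Delta(z)>0$, let
$r_z:=\Delta(z)/(14K_0)$. Then $\Delta\approx\Delta(z)$ on
$R(z,7r_z)\subset O$ and, by the choice of $n$,
$$\fint_{R(z,r_z)}h\le\xi_0:=C\fint_O\omega.$$
Let $\xi>\xi_0$. For almost every $z$ with $h(z)>\xi$, there is a least
$j\in\nn$ such that $D:=R(z,\Lambda^{-j}r_z)$ satisfies $\fint_Dh>\xi$. Then
$\fint_{\Lambda D}h\le\xi$. Moreover, \eqref{weakrh} gives
$\xi\ls[\fint_{7D}h^{1/2}]^2$, so $D\subset\{H>\theta\xi\}$ with a fixed
$\theta>0$. By the Vitali lemma,
$$
\int_{\{h>\xi\}}h\le\xi\sum_i\lambda(\Lambda D_i)\ls\xi\lambda(\{H>\theta\xi\}).
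$$
Multiply by $\kappa\xi^{\kappa-1}$, integrate over $\xi>\xi_0$, and use
Lemma~\ref{univ} with $s=2+2\kappa$. This gives
$$
\int h^{1+\kappa}\le\xi_0^\kappa\int h+C\kappa\int H^{1+\kappa}
\le\xi_0^\kappa\int h+C'\kappa\int h^{1+\kappa},
$$
with $C'$ independent of $\kappa\in(0,1)$. The last term is finite and can be
absorbed when $C'\kappa\le1/2$. Since
$\omega\one_{R_0}\le h\ls\omega\one_O$, we obtain \eqref{gehring}.

\emph{Step 3.} Let $S$ have the time interval $(t-l^p,t+l^p)$. Cover $S^-$ by
boundedly many cylinders $R_0$ centered in $S^-$, with $(2K_0r_0)^p=l^p/4$.
Each $O=2K_0R_0$ ends before $t+l^p/4$, while $S^+(1/2)$ begins at $t+l^p/2$.
These two sets therefore lie in $R^-(\eta)$ and $R^+(\eta)$, respectively,
for a cylinder $R$ of radius $\approx l$ and a fixed $\eta>0$. Hence
$$
\fint_O\omega\ls\left[\fint_{S^+(1/2)}\sigma\right]^{1-q}
\le\fint_{S^+(1/2)}\omega\le2\fint_{S^+}\omega.
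$$
Combining this with \eqref{gehring} and summing over the cover proves
Theorem~\ref{rhi}.
\end{proof}

When $\gamma=0$, there is no room to dilate cylinders. We use instead a
minimal subcover and a duality argument in the spirit of C\'ordoba and
Fefferman \cite{cf75}.

\begin{theorem}\label{zero}
A weight $\omega$ belongs to $A_q^+(0)$ if and only if $\CM^{0+}$, or
equivalently $M^{0+}$, is bounded from $L^q(\omega)$ to $L^{q,\infty}(\omega)$.
\end{theorem}

\begin{proof}
By \eqref{adj} and \eqref{compare}, $M^{0+}f\approx\CM^{0+}f$. If $R$ has
radius $r$ and $z\in R^-$, then $R^+\subset R^+(z,2K_0r,0)$. Thus necessity
follows as in \eqref{test}, with $U:=R^-$ and $V:=R^+$.

For sufficiency, let $0\le f\in L^q(\omega)$ and $\xi>0$. We may work with one
dyadic system at a time. By continuity in the time variable, the level set
$\{\CM^{0+}f>\xi\}$ is covered by the sets $P^-$ for the countably many
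rectangles with a rational central time and $\fint_{P^+}f>\xi$. It suffices
to estimate $\omega(\bigcup_iP_i^-)$ for finitely many of them, and we may
assume that no $P_i^-$ lies in the union of the others.

Let $E_i$ be the middle third in time of $P_i^-$. If $E_i$ met $E_j$ with
$P_j$ of a later generation, then $P_j^-\subset P_i^-$, because the cubes are
nested and $\delta^p\le1/3$. So all the $E_i$ containing a given point have
the same generation and the same cube. Of three intervals with a common
point, one lies in the union of the other two. Hence $\sum_i\one_{E_i}\le2$.

Let $\beta_i:=\fint_{P_i^-}\omega$ and $\phi:=\max_i\beta_i\one_{P_i^+}$. If
$\beta_i>s>0$, then $P_i^+\subset\{\phi>s\}$, so
$\CN(f\one_{\{\phi>s\}})\gtrsim\xi$ on $P_i$. By Lemma~\ref{univ},
$$
\sum_{\beta_i>s}\lambda(P_i^-)\le6\lambda\Big(\bigcup_{\beta_i>s}E_i\Big)
\ls\frac1\xi\int_{\{\phi>s\}}f.
$$
Integration over $s\in(0,\infty)$ gives
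$$
\Sigma:=\sum_i\omega(P_i^-)\ls\frac1\xi\int f\phi
\le\frac1\xi\|f\|_{L^q(\omega)}\Big[\sum_i\beta_i^{q'}\sigma(P_i^+)\Big]^{1/q'}.
$$
By \eqref{compare}, $\langle P_i^-,P_i^+\rangle\ls1$, that is,
$\beta_i^{q'}\sigma(P_i^+)\ls\omega(P_i^-)$. Thus
$\Sigma\ls\xi^{-1}\|f\|_{L^q(\omega)}\Sigma^{1/q'}$. Since $\Sigma<\infty$, we
conclude that $\Sigma\ls\xi^{-q}\|f\|_{L^q(\omega)}^q$, which proves
Theorem~\ref{zero}.
\end{proof}

\begin{remark}
Theorem~\ref{zero} has no strong-type counterpart. Let $X=\rr$, $p=q=2$, and
$\omega(x,t):=e^t(1+|x|)^5$. For a cylinder $R$ of radius $r$ with spatial
projection $I$,
$$
\omega(R^-)\sigma(R^+)=(1-e^{-r^2})^2\int_I(1+|x|)^5\,dx\int_I(1+|x|)^{-5}\,dx
\ls r^6\approx\lambda(R)^2,
$$
so $\omega\in A_2^+(0)$. However, $M^{0+}\one_{(0,1)^2}(x,t)\gtrsim x^{-3}$
for $x>1$ and $-1<t<0$, so this maximal function is not in $L^2(\omega)$.
\end{remark}

\end{document}
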